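\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kout}[1]{{#1}(k\text{-out})}
\newcommand{\Kn}{K_n^{(r)}}
\newcommand{\Kp}{K_{[n]^r}}

\begin{document}

\title{A perturbation proof of the Devlin--Kahn theorem\\ on $k$-out hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devlin and Kahn proved that, for a suitable $k=k(r)$, the random $k$-out
$r$-uniform hypergraph has, with high probability, a perfect fractional matching
and a unique minimum fractional cover. They also proved an $r$-partite version.
We give a short common proof of both results. Its main step is a perturbation
showing that, in any minimum fractional cover, the vertices of weight above $1/r$
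are at most $r-1$ times as numerous as those of weight below $1/r$.
One union bound then shows that both sets are empty.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} on a vertex set $V$ is a family of $r$-subsets of $V$, called
\emph{edges}, and a \emph{perfect matching} is a subfamily that contains each
vertex exactly once. Shamir's Problem asks how many random edges are needed before
a perfect matching becomes likely. By a theorem of Johansson, Kahn and Vu
\cite{JKV} (see also \cite{FKNP}), the answer on $n$ vertices has order $n\log n$,
which is already the cost of eliminating isolated vertices. This suggests that
$O(n)$ edges should be enough when every vertex is given a few edges of its own,
as in the following model.

\begin{quote}
\textbf{The $k$-out model.}
Given a host $r$-graph $\KK$, each vertex $v$ independently picks a uniformly
random set $E_v$ of $k$ distinct edges of $\KK$ containing $v$.
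The $r$-graph $\kout{\KK}$ consists of all the edges picked.
\end{quote}

The hosts considered here are the complete $r$-graph $\Kn$ on $n$ vertices and the
complete $r$-partite $r$-graph $\Kp$ with blocks of size $n$. For graphs, two
choices per vertex give a perfect matching with high probability
(w.h.p.),\footnote{That is, with probability $1-o(1)$ as $n\to\infty$.} as shown by
Walkup \cite{Walkup} in the bipartite case and by Frieze \cite{Frieze} for complete
graphs of even order. Devlin and Kahn \cite{DK} introduced the model for general
$r$ and settled the fractional form of the question for both hosts.
(See Section~\ref{sec:prelim} for definitions.)

\begin{theorem}[Devlin and Kahn]\label{thm:complete}
Given $r$, one can choose $k$ so that the following holds w.h.p.
The hypergraph $\kout{\Kn}$ has a perfect fractional matching, and it has no
fractional cover of weight $n/r$ other than the constant $1/r$.
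\end{theorem}

\begin{theorem}[Devlin and Kahn]\label{thm:partite}
Given $r$, one can choose $k$ so that the following holds w.h.p.
The hypergraph $\kout{\Kp}$ has a perfect fractional matching, and all of its
minimum fractional covers are constant on every block.
\end{theorem}

The purpose of this note is to give a simpler proof of these theorems, based on the
following property of minimum covers.

\begin{proposition}\label{prop:perturb}
Let $w$ be a minimum fractional cover of an $r$-graph $\HH$ on $V$, and let
$c:V\to[0,1]$ sum to exactly $1$ on each edge of $\HH$. Put
\[
X=\{v: w(v)<c(v)\},\qquad Y=\{v: w(v)>c(v)\}.
\]
Then every edge meeting $X$ meets $Y$, and $|Y|\le (r-1)|X|$.
\end{proposition}

The only earlier proofs of Theorems~\ref{thm:complete} and~\ref{thm:partite} that
we know are those in \cite{DK}. From them we keep the plan of applying duality and
excluding poorly expanding pairs $(X,Y)$ by counting. Expansion conditions for
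fractional matchings go back to Krivelevich \cite{Kriv} and to Haber and
Krivelevich \cite{HK}. The perturbation that proves
Proposition~\ref{prop:perturb} is classical when $r=2$ and $c\equiv1/2$: it is the
usual argument for half-integrality of the vertex cover linear program, associated
with Nemhauser and Trotter \cite{NT}.

The saving comes from using the minimality of $w$ locally. Devlin and Kahn bound the
weight of a cover from below by applying expansion to all of its level sets and
integrating. For Theorem~\ref{thm:complete} they combine this with separate
estimates for independent sets and for small sets. For Theorem~\ref{thm:partite}
they develop a second, longer integration argument, which needs two more random
estimates. With Proposition~\ref{prop:perturb} there is a single pair $(X,Y)$ to
examine, and the weight of the cover never has to be estimated. One union bound
serves both hosts, and the two theorems correspond to two choices of $c$.

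Nothing is lost in the constants. We may take
\[
k=3r\bigl(1+r(2r)^{r-1}\bigr)
\qquad\text{and}\qquad
k=3r\bigl(1+r(2r^2)^{r-1}\bigr)
\]
in Theorems~\ref{thm:complete} and~\ref{thm:partite} respectively, or any larger
fixed values. The proofs in \cite{DK} use $(2r^2)^r$ and $2r(8r^4)^r$.

\medskip\noindent
\textbf{Outline.}
After fixing notation in Section~\ref{sec:prelim}, we prove
Proposition~\ref{prop:perturb}, the union bound and Theorem~\ref{thm:complete} in
Section~\ref{sec:complete}. Section~\ref{sec:partite} makes the choice of $c$ that
gives Theorem~\ref{thm:partite}.

\section{Preliminaries}\label{sec:prelim}

We fix $r\ge2$ (the case $r=1$ is trivial) and take $n$ large in terms of all other
parameters. The vertex set is $V$, and $N=|V|$. We regard $\Kn$ as having the single
block $V$. Thus for either host every block has size $n$, and $N$ is $n$ or $rn$.

For $w:V\to\mathbb{R}$ and $A\subseteq V$, write $w(A)=\sum_{v\in A}w(v)$.
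A function $w:V\to[0,1]$ is a \emph{fractional cover} of an $r$-graph $\HH$ if
$w(A)\ge1$ for every $A\in\HH$. Its \emph{weight} is $w(V)$. The least possible
weight is denoted $\tau^*(\HH)$, and covers attaining it are called
\emph{minimum}. A \emph{perfect fractional matching} assigns nonnegative numbers to
the edges so that the numbers at each vertex sum to $1$. By linear programming
duality (see e.g.\ \cite{Schrijver}),
\begin{equation}\label{eq:duality}
\HH\text{ has a perfect fractional matching}
\quad\Longleftrightarrow\quad \tau^*(\HH)=N/r.
\end{equation}
We also use the standard bound
\begin{equation}\label{eq:binom}
\binom{N}{x}\le (eN/y)^y\qquad (1\le x\le y\le N).
\end{equation}

\section{Proofs of Proposition~\ref{prop:perturb} and Theorem~\ref{thm:complete}}
\label{sec:complete}

\begin{proof}[Proof of Proposition~\ref{prop:perturb}]
An edge $A$ meeting $X$ and missing $Y$ would have $w(A)<c(A)=1$, which gives the
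first assertion.

For the second, obtain $w'$ from $w$ by adding $(r-1)\eta$ at each vertex of $X$
and subtracting $\eta$ at each vertex of $Y$. Take $\eta>0$ small enough that each
$w'(v)$ lies weakly between $w(v)$ and $c(v)$, and hence in $[0,1]$.
If an edge $A$ meets $X$, then it has at most $r-1$ vertices in $Y$, so
$w'(A)\ge w(A)\ge1$. If $A$ misses $X$, then $w'(A)\ge c(A)=1$.
Thus $w'$ is a fractional cover, and the minimality of $w$ gives
\[
0\le w'(V)-w(V)=\eta\bigl((r-1)|X|-|Y|\bigr).\qedhere
\]
\end{proof}

Call a pair $(X,Y)$ of disjoint vertex sets \emph{$\eps$-bad} for $\HH$ if
\begin{itemize}
\item[(i)] every edge of $\HH$ meeting $X$ meets $Y$;
\item[(ii)] $1\le|Y|\le(r-1)|X|$;
\item[(iii)] $Y$ has at most $(1-\eps)n$ vertices in each block.
\end{itemize}

\begin{lemma}\label{lem:random}
Fix $\eps\in(0,1)$, put $\delta=(\eps/2)^{r-1}$ and $\ell=1+\lceil r/\delta\rceil$,
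and fix $k\ge3r\ell$. If $\KK$ is $\Kn$ or $\Kp$, then w.h.p.\ $\kout{\KK}$ has no
$\eps$-bad pair.
\end{lemma}

\begin{proof}
Shrinking $X$ preserves (i). So it is enough to show that w.h.p.\ (i) fails for all
disjoint $X,Y$ such that $Y$ satisfies (iii), $|Y|=y\ge1$ and $|X|=\lceil y/r\rceil$.

Fix such a pair and a vertex $v\in X$. Let $p$ be the probability that a uniformly
random edge of $\KK$ through $v$ meets $Y$. Then
\[
p\le ry/N\qquad\text{and}\qquad p\le1-\delta.
\]
The first bound holds because a given vertex other than $v$ lies in the edge with
probability at most $r/N$. (The probability is $(r-1)/(n-1)$ for $\Kn$, and $0$ or
$1/n$ for $\Kp$.) For the second, choose the other $r-1$ vertices of the edge one
at a time. By (iii), each avoids $Y$ with conditional probability at least
$(\eps n-r)/n\ge\eps/2$. Using the first bound once and the second $\ell-1$ times,
we get
\[
p^{\ell}\le \frac{ry}{N}\,e^{-r}\le\frac{y}{eN}.
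\]

Since $E_v$ is sampled without replacement, all of its edges meet $Y$ with
probability at most $p^k\le (y/(eN))^{3r}$. The sets $E_v$ are independent and
$|X|\ge y/r$, so (i) holds with probability at most $(y/(eN))^{3y}$.
By \eqref{eq:binom}, there are at most $(eN/y)^{2y}$ pairs for each $y$.
The probability that there is an $\eps$-bad pair is therefore at most
\[
\sum_{y=1}^{N}\Bigl(\frac{y}{eN}\Bigr)^{y}
\le\frac1N\sum_{y\ge1}ye^{-y}<\frac1N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Take $\eps=1/r$ and $k$ as in Lemma~\ref{lem:random}. We may assume that
$\HH=\kout{\Kn}$ has no $\eps$-bad pair. Let $w$ be any minimum fractional cover,
and apply Proposition~\ref{prop:perturb} with $c\equiv1/r$. Then (i) holds, and
\[
|Y|\le(r-1)|X|\le(r-1)(n-|Y|),
\]
which gives (iii). As $(X,Y)$ is not $\eps$-bad, $Y$ must be empty. Every vertex
lies in an edge, so (i) forces $X$ to be empty too. Hence the only minimum
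fractional cover is $w\equiv1/r$. In particular $\tau^*(\HH)=n/r$, and
\eqref{eq:duality} provides a perfect fractional matching.
\end{proof}

\section{Proof of Theorem~\ref{thm:partite}}\label{sec:partite}

Let $V_1,\dots,V_r$ be the blocks. Any nonnegative $c_1,\dots,c_r$ with sum $1$
define a function $c$, equal to $c_i$ on $V_i$, to which
Proposition~\ref{prop:perturb} applies. It remains to choose these numbers so that
(iii) holds.

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Take $\eps=1/r^2$ and $k$ as in Lemma~\ref{lem:random}. We may assume that
$\HH=\kout{\Kp}$ has no $\eps$-bad pair. Let $w$ be any minimum fractional cover.
Put $m=\lceil\eps n\rceil$, and let $q_i$ be the $m$th smallest value of $w$ on
$V_i$, counted with multiplicity. In each of the two cases below we choose
nonnegative $c_1,\dots,c_r$ with sum $1$, and let $X,Y$ be as in
Proposition~\ref{prop:perturb}.

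If $\sum q_i\le1$, choose $c_i\ge q_i$ for all $i$. At least $m$ vertices of each
block then lie outside $Y$, so (iii) holds.

If $\sum q_i>1$, choose $c_i\le q_i$ for all $i$. Then
$|X\cap V_i|\le m-1<\eps n$ for each $i$, and (iii) holds because
\[
|Y|\le(r-1)|X|<(r-1)r\eps n=(1-1/r)n.
\]

In both cases (i), (iii) and the upper bound in (ii) hold. As before, this forces
first $Y$ and then $X$ to be empty. Thus $w=c$ is constant on every block, and
$\tau^*(\HH)=c(V)=n=N/r$. By \eqref{eq:duality}, $\HH$ has a perfect fractional
matching.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DK}
P.~Devlin and J.~Kahn, Perfect fractional matchings in $k$-out hypergraphs,
\emph{Electron. J. Combin.} \textbf{24}(3) (2017), \#P3.60; arXiv:1703.03513.

\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional
expectation-thresholds, \emph{Ann. of Math.} \textbf{194} (2021), 475--495.

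\bibitem{Frieze}
A.~M.~Frieze, Maximum matchings in a class of random graphs,
\emph{J. Combin. Theory Ser. B} \textbf{40} (1986), 196--212.

\bibitem{HK}
S.~Haber and M.~Krivelevich, On fractional $K$-factors of random graphs,
\emph{Random Structures Algorithms} \textbf{30} (2007), 441--463.

\bibitem{JKV}
A.~Johansson, J.~Kahn and V.~Vu, Factors in random graphs,
\emph{Random Structures Algorithms} \textbf{33} (2008), 1--28.

\bibitem{Kriv}
M.~Krivelevich, Perfect fractional matchings in random hypergraphs,
\emph{Random Structures Algorithms} \textbf{9} (1996), 317--334.

\bibitem{NT}
G.~L.~Nemhauser and L.~E.~Trotter, Jr., Properties of vertex packing and
independence system polyhedra, \emph{Math. Programming} \textbf{6} (1974), 48--61.

\bibitem{Schrijver}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Walkup}
D.~W.~Walkup, Matchings in random regular bipartite digraphs,
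\emph{Discrete Math.} \textbf{31} (1980), 59--64.

\end{thebibliography}

\end{document}
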